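\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\newtheorem*{Theo}{Theorem}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathrm{I}_{0+}}

\begin{document}

\title{Generalized stable densities by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beta distribution; Generalized stable distribution; Infinite product;
Mellin transform; Riemann-Liouville operator.}

\subjclass[2020]{26A33; 45D05; 60E05; 60E10}

\begin{abstract}
Jedidi, Simon and Wang proved that a probability density satisfying
$\I^{\alpha}f=x^mf$ exists exactly when $m>\alpha$, that it is unique, and that its
law has two representations as an infinite Beta product. We give a short and
self-contained proof of this theorem. Its main step is a telescoping identity, common
to both products, which shows that the partial products satisfy the Mellin transform
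of the equation up to a factor tending to one. Neither the double Gamma function nor
any result on size-biased laws is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Fix $\alpha>0$ and $m\in\mathbb{R}$. The subject of this note is the equation
\begin{equation}
\label{Eq}
x^mf(x)\;=\;\frac{1}{\Gamma(\alpha)}\int_0^x(x-v)^{\alpha-1}f(v)\,dv,\qquad x>0,
\end{equation}
whose right-hand side is the Riemann-Liouville integral $\I^{\alpha}f(x)$. A
\emph{density solution} is a probability density on $(0,\infty)$ satisfying
\eqref{Eq}. We identify functions which agree almost everywhere, and we check in
Section 3.1 that nothing changes if \eqref{Eq} is required at every point. Three
classical families of laws provide examples, all of which can be found in \cite{JSW}.

\begin{itemize}
\item If $\alpha=1<m$, the Fr\'echet density $x^{-m}\exp(-x^{1-m}/(m-1))$ is a
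solution.
\item If $m=2\alpha$, so is the inverse Gamma density
$x^{-\alpha-1}e^{-1/x}/\Gamma(\alpha)$.
\item If $m=1>\alpha$, so is the positive stable density with Laplace transform
$\exp(-\lambda^{1-\alpha}/(1-\alpha))$.
\end{itemize}

Because of the last example, density solutions are called generalized stable. For
integer $m$ they were constructed by Schneider \cite{Sch} when $\alpha<1$, and Pakes
\cite{P14} obtained existence and uniqueness for all $\alpha<m$. The general case is
the main theorem of Jedidi, Simon and Wang \cite{JSW}, which we now state. We write
$\B_{p,q}$ for a random variable on $(0,1)$ with density proportional to
$t^{p-1}(1-t)^{q-1}$. The factors of a product are always independent.

\begin{Theo}[Jedidi, Simon and Wang]
Set $a=m-\alpha$. If $a\le 0$, then \eqref{Eq} has no density solution. If $a>0$,
it has exactly one. In that case the products
$$Y'\;=\;a^{\frac{\alpha}{a}}\,\Gamma\Big(\frac{m}{a}\Big)
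\prod_{n=0}^{\infty}\frac{m+an}{a+an}\,\B_{a+an,\,\alpha}
\qquad\text{and}\qquad
Y''\;=\;\left(\frac{\Gamma(m)}{\Gamma(a)}\prod_{n=0}^{\infty}\frac{m+n}{a+n}\,
\B_{1+\frac{n}{a},\,\frac{\alpha}{a}}\right)^{\frac{1}{a}}$$
converge a.s.\ in $(0,\infty)$, and the solution is the density of both $1/Y'$ and
$1/Y''$.
\end{Theo}

The proof in \cite{JSW} turns \eqref{Eq} into a recurrence for the Mellin transform,
which is \eqref{Rec} below, and solves it with Barnes' double Gamma function. The
solution is matched with each of the two products through Proposition 2 of Letemplier
and Simon \cite{LS}. That proposition rests in turn on Malmst\'en's formula, on the
L\'evy-Khintchine representation of the logarithm of the product, and on Webster's
theorem on log-convex solutions of difference equations \cite{W}. Uniqueness is
imported from a theorem of Pakes on size-biasing and random scaling
\cite[Theorem 3.5]{P97}, and Webster's theorem is applied once more to obtain the
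second product. As noted in \cite{JSW}, the two representations can also be derived
from \cite[Theorem 3.5]{P97} and \cite[Lemma 3.2]{P14}.

Our proof keeps the recurrence and uses none of these results. The point is that the
recurrence need not be solved. For the partial products of $Y'$, and equally for those
of $Y''$, the quotient of the moments of orders $s+a$ and $s$ telescopes. The
resulting formula \eqref{Tel} is the recurrence up to a factor tending to one. It also
bounds the moments, which is all that is needed to pass to the limit and to see that
the limit is positive. Existence and both representations are thus obtained together,
and the two products never have to be compared with each other. Non-existence comes
from integrating \eqref{Eq} once, and uniqueness from one convexity inequality.

Several ingredients are borrowed. The recurrence is that of \cite{JSW}. The convexity
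step is the Bohr-Mollerup argument \cite{A}, which is also the basis of \cite{W}.
Hirsch and Yor \cite[Section 2]{HY} apply it to Mellin transforms, and they also pass
from a recurrence to an integral equation as we do in Section 2.1. Martingales were
used to prove the convergence of infinite Beta products in \cite{BS,LS}, after taking
logarithms. For the first product, the telescoping expresses the fact that
size-biasing shifts the factors by one place, which appears in
\cite[Proposition 1]{LS}. What we add is the direct treatment of both products by the
single identity \eqref{Tel}.

Section 2 contains the whole proof. Section 3 consists of two remarks, on pointwise
solutions and on solutions which change sign.

\section{Proof of the theorem}

Apart from basic integration theory and the Beta integral, we use the asymptotics
\begin{equation}
\label{Gam}
\Gamma(x+c)/\Gamma(x)\;\sim\;x^c\qquad\text{as }x\to\infty,\quad c\in\mathbb{R},
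\end{equation}
and two textbook facts, for which we refer to \cite{B}. First, a non-negative
martingale converges a.s.\ to a finite limit. Second, if $Y>0$ and $\E[Y^s]$ is finite
for $s$ in an open interval containing $0$, then $s\mapsto\E[Y^s]$, which is the moment
generating function of $\log Y$, is smooth on that interval and determines the law of
$Y$.

\subsection{Non-existence, and the recurrence}
For a probability measure $\mu$ on $(0,\infty)$, set
$$\M(s)\;=\;\int v^{-s}\,\mu(dv)\;\in\;(0,\infty]
\qquad\text{and}\qquad
T\mu(x)\;=\;\frac{x^{-m}}{\Gamma(\alpha)}\int_{(0,x)}(x-v)^{\alpha-1}\,\mu(dv).$$
Then $\mu$ has a density solving \eqref{Eq} if and only if $\mu(dx)=T\mu(x)\,dx$.
Tonelli's theorem and the substitution $x=v/t$ give, for every real $s$,
\begin{equation}
\label{Ton}
\int_0^\infty x^{-s}\,T\mu(x)\,dx\;=\;
\frac{\M(s+a)}{\Gamma(\alpha)}\int_0^1t^{a+s-1}(1-t)^{\alpha-1}\,dt.
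\end{equation}
If $a\le0$, the choice $s=0$ shows that $T\mu$ has infinite integral. So there is no
density solution in this case.

From now on $a>0$. For $s>-a$, the right-hand side of \eqref{Ton} equals
$\M(s+a)/R(s)$, where
$$R(s)\;=\;\frac{\Gamma(m+s)}{\Gamma(a+s)},\qquad\text{and}\qquad
R(s)\sim s^{\alpha}\ \text{ as }s\to\infty$$
by \eqref{Gam}. We claim that $\mu$ has a density solving \eqref{Eq} if and only if
\begin{equation}
\label{Rec}
\M(s+a)\;=\;R(s)\,\M(s)\;<\;\infty\qquad\text{for all }s>-a.
\end{equation}
Indeed, if $\mu(dx)=T\mu(x)\,dx$, then \eqref{Ton} gives the equality in \eqref{Rec}.
Since $\M(0)=1$, it follows that $\M(ka)<\infty$ for all integers $k\ge0$. Hence $\M$
is finite on $[0,\infty)$, because $\M(s)\le1+\M(ka)$ for $0\le s\le ka$. Conversely,
if \eqref{Rec} holds, then by \eqref{Ton} the measures $\mu$ and $T\mu(x)\,dx$ give the
same finite integral to $x^{-s}$ for all $s>-a$. They are therefore equal.

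\subsection{Existence and the two products}
Let $Y_N=c_NV_0\cdots V_{N-1}$ be the $N$-th partial product of $Y'$ or of $Y''$, where
$c_N$ gathers the deterministic factors. Recall that
$$\E[\B_{p,q}^s]\;=\;\frac{\Gamma(p+s)\,\Gamma(p+q)}{\Gamma(p)\,\Gamma(p+q+s)},
\qquad s>-p.$$

\begin{itemize}
\item For $Y'$ we have $V_n=\B_{a+an,\,\alpha}$, so that for $s>-a$,
$$\E[V_n^s]\;=\;\frac{R(an)}{R(s+an)},\qquad\text{and}\qquad
c_N\;=\;a^{\frac{\alpha}{a}}\,\frac{\Gamma(N+\frac{m}{a})}{\Gamma(N+1)}
\;\sim\;(aN)^{\frac{\alpha}{a}}.$$

\item For $Y''$ we have $V_n=\B_{1+n/a,\,\alpha/a}^{1/a}$, so that for $s>-a$,
$$\frac{\E[V_n^{s+a}]}{\E[V_n^s]}\;=\;\frac{a+n+s}{m+n+s}\;=\;
\frac{R(s+n)}{R(s+n+1)},\qquad\text{and}\qquad c_N^a\;=\;R(N)\;\sim\;N^{\alpha}.$$
\end{itemize}

\noindent
Put $h=a$ in the first case and $h=1$ in the second. In both cases $\E[V_n^s]$ is
finite for $s>-a$, and
$$\frac{\E[V_n^{s+a}]}{\E[V_n^s]}\;=\;\frac{R(s+hn)}{R(s+h(n+1))},\qquad
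c_N^a\;\sim\;(hN)^{\alpha}.$$
Multiplying over $n<N$, we obtain
\begin{equation}
\label{Tel}
\frac{\E[Y_N^{s+a}]}{\E[Y_N^s]}\;=\;R(s)\,\frac{c_N^a}{R(s+hN)}
\;\xrightarrow[N\to\infty]{}\;R(s),\qquad s>-a.
\end{equation}

It remains to pass to the limit inside the expectations. Since $\E[\B_{p,q}]=p/(p+q)$,
every factor under the two product signs of the theorem has mean one. So $(Y_N)$ in the
first case, and $(Y_N^a)$ in the second, is a non-negative martingale, and $Y_N$
converges a.s.\ to some $Y<\infty$.

Let $K(s)=\sup_N\E[Y_N^s]$. By \eqref{Tel}, for $s>-a$ the numbers $K(s)$ and $K(s+a)$
are both finite or both infinite. As $K(0)=1$ and $K(s)\le1+K(ka)$ for $0\le s\le ka$,
the function $K$ is finite on $[0,\infty)$, and hence on $(-a,\infty)$. Fatou's lemma
gives $\E[Y^{-a/2}]\le K(-a/2)<\infty$, so $Y>0$ a.s. For each $s>-a$ we can choose
$r>1$ with $rs>-a$. Then $(Y_N^s)$ is bounded in $L^r$, hence uniformly integrable, and
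$\E[Y_N^s]\to\E[Y^s]<\infty$.

Now \eqref{Tel} says that $\M(s)=\E[Y^s]$ satisfies \eqref{Rec}. By Section 2.1, each
of $1/Y'$ and $1/Y''$ has a density solving \eqref{Eq}.

\subsection{Uniqueness}
Let $\M_1$ and $\M_2$ be the transforms of two density solutions. The functions
$\varphi_i=\log\M_i$ are smooth on $(-a,\infty)$, and convex by H\"older's inequality.
By \eqref{Rec}, for $s>0$,
$$\log R(s-a)\;=\;\varphi_i(s)-\varphi_i(s-a)\;\le\;a\,\varphi_i'(s)\;\le\;
\varphi_i(s+a)-\varphi_i(s)\;=\;\log R(s).$$
Since $R(s)/R(s-a)\to1$, we get $\varphi_1'(s)-\varphi_2'(s)\to0$ as $s\to\infty$. But
$\varphi_1-\varphi_2$ has period $a$, again by \eqref{Rec}, so its derivative vanishes
identically. As $\varphi_1(0)=\varphi_2(0)=0$, we conclude that $\M_1=\M_2$. The two
solutions coincide, and the theorem is proved. \qed

\section{Further remarks}

\subsection{Pointwise solutions}
Let $a>0$, let $\mu$ be the law of $1/Y'$, and take $f=T\mu$ as its density. Then
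\eqref{Eq} holds at every $x>0$, a priori with values in $[0,\infty]$. No other version
of the density has this property, since the right-hand side of \eqref{Eq} does not
depend on the version.

This $f$ is in fact finite and continuous. To see it, put $f_k(x)=x^{-km}f(x)$. As
$m>0$, we have
$$f_k(x)\;=\;x^{-(k+1)m}\,\I^{\alpha}f(x)\;\le\;\I^{\alpha}f_{k+1}(x).$$
We iterate, using the rule $\I^{\beta}\I^{\gamma}=\I^{\beta+\gamma}$, which holds
pointwise on non-negative functions by Tonelli's theorem. For any integer
$k\ge1/\alpha$ this gives
$$f(x)\;\le\;\I^{k\alpha}f_k(x)\;\le\;\frac{\M(km)}{\Gamma(k\alpha)}\,x^{k\alpha-1}.$$
Thus $f$ is bounded on bounded intervals. Its convolution with the locally integrable
kernel $x^{\alpha-1}$ is then continuous, and so is $f$ on $(0,\infty)$. The theorem
therefore remains true when \eqref{Eq} is read as an equality of real numbers at every
point.

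\subsection{Solutions which change sign}
The proof of uniqueness relies on the positivity of $f$ through H\"older's inequality,
and positivity cannot be dispensed with. Take $m=2\alpha$ and, for $\Re\lambda>0$, let
$g_\lambda(x)=x^{-\alpha-1}e^{-\lambda/x}/\Gamma(\alpha)$. The substitutions
$u=1/v-1/x$ and $u=1/x$ give respectively
$$\I^{\alpha}g_\lambda(x)\;=\;\lambda^{-\alpha}x^{2\alpha}g_\lambda(x)
\qquad\text{and}\qquad
\int_0^\infty x^{-s}g_\lambda(x)\,dx\;=\;
\lambda^{-\alpha-s}\,\frac{\Gamma(\alpha+s)}{\Gamma(\alpha)},\quad s>-\alpha,$$
with principal powers. When $\alpha>4$ we may choose $\lambda=e^{2\pi i/\alpha}$, for
which $\lambda^{-\alpha}=1$. The real part of $g_\lambda$ is then an integrable solution
of \eqref{Eq} with integral one, and it differs from the density solution $g_1$. Its
transform is that of $g_1$ multiplied by $\cos(2\pi s/\alpha)$, a periodic factor of the
kind excluded in Section 2.3.

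\begin{thebibliography}{10}

\bibitem{A}
E.~Artin. {\em The Gamma function.} Holt, Rinehart and Winston, New York, 1964.

\bibitem{B}
P.~Billingsley. {\em Probability and measure.} Third edition, Wiley, New York, 1995.

\bibitem{BS}
P.~Bosch and T.~Simon. A proof of Bondesson's conjecture on stable densities.
{\em Ark. Mat.} {\bf 54}, 31-38, 2016.

\bibitem{HY}
F.~Hirsch and M.~Yor. On the Mellin transforms of the perpetuity and the remainder
variables associated to a subordinator. {\em Bernoulli} {\bf 19} (4), 1350-1377, 2013.

\bibitem{JSW}
W.~Jedidi, T.~Simon and M.~Wang. Density solutions to a class of integro-differential
equations. {\em J. Math. Anal. Appl.} {\bf 458}, 134-152, 2018. {\tt arXiv:1704.08228}

\bibitem{LS}
J.~Letemplier and T.~Simon. On the law of homogeneous stable functionals.
{\tt arXiv:1510.07441}

\bibitem{P97}
A.~G.~Pakes. Characterization by invariance under length-biasing and random scaling.
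{\em J. Statist. Plann. Inference} {\bf 63}, 285-310, 1997.

\bibitem{P14}
A.~G.~Pakes. On generalized stable and related laws. {\em J. Math. Anal. Appl.}
{\bf 411}, 201-222, 2014.

\bibitem{Sch}
W.~R.~Schneider. Generalized one-sided stable distributions. In: {\em Stochastic
processes - mathematics and physics II}, Lect. Notes Math. {\bf 1250}, 269-287, 1987.

\bibitem{W}
R.~Webster. Log-convex solutions to the functional equation $f(x+1)=g(x)f(x)$:
$\Gamma$-type functions. {\em J. Math. Anal. Appl.} {\bf 209}, 605-623, 1997.

\end{thebibliography}

\end{document}
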